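\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\title{Symbolic Powers of the Big Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ch}{\mathcal{H}}

\begin{document}

\begin{abstract}
Haiman proved that the ideal of the big diagonal of $n$ points in the plane has the same symbolic and ordinary powers. We show that this fails in every dimension $d\geq 3$ once $n\geq 187$, even after taking integral closures. The main step is a rigidity theorem in three-space: for almost all $n$, the leading forms of the equations of $n$ general points determine the points up to translation, dilation and finitely many choices. It also follows that, for $d\geq 3$, the Hilbert--Chow morphism contracts at least $n-O(n^{2/3})$ divisors of the principal component of the Hilbert scheme.
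\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field, and let $\kk[p_1,\ldots,p_n]$ be the coordinate ring of the space $(\kk^d)^n$ of $n$ labeled points in $\kk^d$. The $d$ coordinates of $p_i-p_j$ generate a prime ideal $\pf_{ij}$. The \emph{big diagonal} is the locus where two of the points coincide. Its ideal and the symbolic powers of that ideal are
$$J_{d,n}\;=\;\bigcap_{i<j}\pf_{ij},\qquad\qquad J_{d,n}^{(m)}\;=\;\bigcap_{i<j}\pf_{ij}^m .$$
For $d=1$ the ideal is generated by the Vandermonde determinant, so its symbolic and ordinary powers agree. That they still agree for $d=2$ is a deep result, which came out of the proof of the $n!$ conjecture \cite[\S 3.8]{Haiman2001}.

\begin{thm}[Haiman]
Over $\cc$, we have $J_{2,n}^{(m)}=J_{2,n}^m$ for all $n$ and $m$.
\end{thm}

Haiman raised the problem of extending his theory to points in higher dimensions; see \cite[\S 5.2]{Haiman2001} and \cite{Haiman2004}. We do not know of a published answer, for any $d\geq3$, to the question of whether the symbolic and ordinary powers always agree. The purpose of this paper is to answer it for all $d$. A bar denotes integral closure.

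\begin{thm}\label{thm:main}
There is an integer $m_0$ such that
$$J_{d,n}^{(m)}\;\not\subseteq\;\overline{J_{d,n}^{\,m}}\qquad\text{for all } d\geq 3,\ n\geq 187\text{ and } m\geq m_0 .$$
In particular, over $\cc$ the equality $J_{d,n}^{(m)}=J_{d,n}^m$ holds for all $n$ and $m$ if and only if $d\leq 2$.
\end{thm}

The essential case is $d=3$, which implies all the others. To treat it, we degenerate the ideal of $n$ general points of $\kk^3$ to its ideal of leading forms. This degeneration forgets translations and dilations. We prove that, for a set of integers $n$ of density one, it forgets nothing else up to finite ambiguity (Theorem \ref{thm:rigid}). The generators of $J_{3,n}$ of least degree then have the largest possible transcendence degree, and this forces the symbolic powers to contain forms of unexpectedly small degree.

The ideals of leading forms that occur here belong to the families that Iarrobino \cite{Iarrobino1972} used to show that the Hilbert scheme of points in three-space is reducible. His dimension count shows that most members of these families are not limits of distinct points. We need the opposite kind of information, a sharp lower bound on how many are. When the leading forms are quadrics, smoothability was studied by Shafarevich \cite{Shafarevich1991}, by Cartwright, Erman, Velasco and Viray \cite{CEVV2009}, and by Erman and Velasco \cite{Erman2010}. In three variables one has to go to higher degree. Our tangent space computation is closely related to the deformations of negative weight of cones over points, studied by Pinkham \cite{Pinkham1974} and Greuel \cite{Greuel1982}. We carry it out on a configuration built from the interpolation lattices of Chung and Yao \cite{Chung1977}, also known as star configurations \cite{GHM2013}. The link between maximal analytic spread and embedded primes of powers is due to McAdam \cite{McAdam1980}; we replace it by a direct count, which gives an explicit $m_0$.

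Section \ref{sec:prelim} finds the initial degree of $J_{3,n}$ and sets up the leading form map. Section \ref{sec:rigid} proves the rigidity theorem. Theorem \ref{thm:main} is deduced in Section \ref{sec:symbolic}, and Section \ref{sec:hilb} gives the application to Hilbert schemes.

We end this section with the example behind the number $187$. Eleven general planes in $\kk^3$ meet three at a time in $165$ points. Add two general points on each plane. The resulting $187$ points lie on no surface of degree $8$, and they satisfy a $33$-dimensional space of equations of degree $9$. The leading forms of these equations give a point in a Grassmannian of dimension $33\cdot 22=726$. We will see that a first order motion of the points that fixes the leading forms must move each of the eleven planes parallel to itself, and then that it is a combination of a translation and a dilation. So the leading forms of $187$ general points vary in a family of dimension $3\cdot187-4=557$. The Pl\"ucker coordinates of this family are determinants of degree $1188$ in $J_{3,187}$, and $558$ of them are algebraically independent. For large $m$, some polynomial of degree $m$ in these determinants has a general linear factor. Removing the factor leaves a form of degree $1188m-1$ in $J_{3,187}^{(m)}$, while $J_{3,187}^m$ begins in degree $1188m$.

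\section{Preliminaries}\label{sec:prelim}

This section collects three elementary facts about points in $\kk^3$. Let $A=\kk[x,y,z]$. We write $A_j$ for the forms of degree $j$, and $A_{\leq j}$ for the polynomials of degree at most $j$. For a nonzero homogeneous ideal $I$, let $\alpha(I)$ be the least degree of a nonzero element of $I$. We abbreviate $J_n=J_{3,n}$.

List the monomials of $A$ in order of degree, let $0=\delta_1\leq\delta_2\leq\cdots$ be their degrees, and put $\alpha_n=\delta_1+\cdots+\delta_n$. For a set $B$ of $n$ monomials, the determinant
$$\Delta_B\;=\;\det\big(b(p_i)\big)_{b\in B,\ 1\leq i\leq n}$$
is a nonzero element of $J_n$.

\begin{lemma}\label{lem:indeg}
The initial degree of the big diagonal is $\alpha(J_n)=\alpha_n$.
\end{lemma}

\begin{proof}
The determinant formed from the first $n$ monomials has degree $\alpha_n$. For the lower bound we use induction on $n$, starting from the unit ideal $J_1$. Let $f\in J_n$ be a nonzero form, and expand it as
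$$f=\sum_b f_b(p_1,\ldots,p_{n-1})\,b(p_n),$$
where $b$ runs over the monomials of $A$. Every $f_b$ lies in $J_{n-1}$. For general $p_1,\ldots,p_{n-1}$, the polynomial $f$ is a nonzero function of $p_n$ that vanishes at these $n-1$ points. Since $\dim A_{\leq\delta_n-1}\leq n-1$, its degree in $p_n$ is at least $\delta_n$. Thus $f_b\neq0$ for some $b$ of degree at least $\delta_n$, and $\deg f\geq\alpha_{n-1}+\delta_n$.
\end{proof}

From now on we write
\begin{equation}\label{eq:n}
n=\binom M3+e,\qquad 0\leq e<h=\binom M2,\qquad k=M-2 .
\end{equation}
Then $\dim A_{\leq k-1}=\binom M3$ and $\dim A_k=h$, and $\alpha_n=3\binom M4+ek$.

\begin{defn}
A tuple $Z$ of $n$ distinct points of $\kk^3$ is \emph{poised} if evaluation $A_{\leq k}\to\kk^Z$ is surjective and is injective on $A_{\leq k-1}$. In this case let $U_Z$ be its kernel, and let $\gamma(Z)\subseteq A_k$ be the space of degree $k$ parts of the elements of $U_Z$.
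\end{defn}

The poised tuples form a dense open subset of $(\kk^3)^n$. Both $U_Z$ and $\gamma(Z)$ have dimension $h-e$, so $\gamma$ is a morphism from this open set to a Grassmannian. We call it the \emph{leading form map}. It is constant on the orbits of the four-dimensional group of translations and dilations of $\kk^3$.

Call a set $B$ of $n$ monomials \emph{minimal} if it consists of all monomials of degree less than $k$ and $e$ monomials of degree $k$.

\begin{lemma}\label{lem:plucker}
The determinants $\Delta_B$ with $B$ minimal have degree $\alpha_n$ and are invariant under translation. Up to signs, they are the Pl\"ucker coordinates of $\gamma$.
\end{lemma}

\begin{proof}
The degree is clear. Translations preserve the span of $B$ and act on it with determinant one. Finally, $\gamma(Z)$ is the kernel of the surjection from $A_k$ to the $e$-dimensional space $\kk^Z/A_{\leq k-1}$. The maximal minors of this map are the $\pm\Delta_B(Z)$, up to a common nonzero factor.
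\end{proof}

A tangent vector at $Z$ is a family $v=(v_p)_{p\in Z}$ of vectors in $\kk^3$. We call $v$ \emph{trivial} if it is the restriction of a vector field $p\mapsto w+\mu p$, with $w\in\kk^3$ and $\mu\in\kk$. For $f\in A$, let $\partial_vf\in\kk^Z$ be the function whose value at $p$ is the derivative of $f$ at $p$ in the direction $v_p$.

\begin{lemma}\label{lem:tangent}
Let $Z$ be poised. Then $d\gamma(v)=0$ if and only if, for every $f\in U_Z$, the function $\partial_vf$ is the restriction of a polynomial of degree at most $k-1$.
\end{lemma}

\begin{proof}
Work over $\kk[\epsilon]/(\epsilon^2)$. The equations of degree at most $k$ of the points $p+\epsilon v_p$ are the polynomials $f-\epsilon g$ with $f\in U_Z$, $g\in A_{\leq k}$ and $g|_Z=\partial_vf$. For a given $f$, such a $g$ exists and is unique modulo $U_Z$. The homomorphism $d\gamma(v):\gamma(Z)\to A_k/\gamma(Z)$ sends the degree $k$ part of $f$ to the class of the degree $k$ part of $-g$. This class is zero exactly when $g$ can be chosen in $A_{\leq k-1}$.
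\end{proof}

\section{Leading Forms of General Points}\label{sec:rigid}

Here we determine the rank of the leading form map for almost all $n$.

\begin{defn}
The integer $n$ in (\ref{eq:n}) is \emph{admissible} if either $(M,e)=(11,22)$, so that $n=187$, or
$$M\geq13\qquad\text{and}\qquad 2M\;\leq\; e\;\leq\; M\left\lfloor\frac{M-9}2\right\rfloor .$$
\end{defn}

For each $M\geq13$, at most $7M$ values of $e$ are excluded. Hence only $O(n^{2/3})$ of the integers up to $n$ fail to be admissible.

\begin{thm}\label{thm:rigid}
Let $n$ be admissible. At a general $Z\in(\kk^3)^n$, the kernel of $d\gamma$ consists of the trivial tangent vectors. The image of $\gamma$ has dimension $3n-4$.
\end{thm}

By semicontinuity, it is enough to find one poised $Z$ at which the kernel is trivial. We first describe this configuration.

Choose general polynomials $\ell_1,\ldots,\ell_M\in A_{\leq1}$. Let $\lambda_a$ be the linear part of $\ell_a$, and let $H_a$ be the plane $\ell_a=0$. Any three planes $H_a,H_b,H_c$ meet in one point $p_{abc}$, which lies on no other plane. Let $Z_0$ be the set of these $\binom M3$ points. Put $t=\lfloor e/M\rfloor\geq2$, and write $e=t_1+\cdots+t_M$ with each $t_a\in\{t,t+1\}$. Let $Q_a$ be a set of $t_a$ general points of $H_a$, and set
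$$Q=Q_1\cup\cdots\cup Q_M,\qquad Z=Z_0\cup Q .$$
The data $(\ell_a,Q_a)_a$ range over an irreducible variety. So finitely many open conditions on them hold simultaneously, provided that each one holds somewhere.

For $S\subseteq\{1,\ldots,M\}$ let $L_S=\prod_{j\notin S}\ell_j$. The polynomial $L_{abc}$ has degree $k-1$, and $p_{abc}$ is the only point of $Z_0$ where it is nonzero. Hence evaluation $A_{\leq k-1}\to\kk^{Z_0}$ is an isomorphism. The $h$ polynomials $L_{ab}$ have degree $k$ and vanish on $Z_0$. They are independent, because $L_{ab}$ is the only one that does not vanish on the line $H_a\cap H_b$. So they form a basis of the equations of $Z_0$ in $A_{\leq k}$.

Let $E$ be the edge set of the complete graph on $\{1,\ldots,M\}$, and identify $f=\sum f_{ab}L_{ab}$ with the vector $(f_{ab})\in\kk^E$. For $q\in Q_a$ and $b\neq a$, put $y_b(q)=1/\ell_b(q)$. Let $\rho_q\in\kk^E$ have entry $y_b(q)$ on the edge $ab$ for each $b\neq a$, and entry zero on all other edges. Then
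$$f(q)\;=\;L_a(q)\sum_{b\neq a}f_{ab}\,y_b(q),\qquad L_a(q)\neq0 .$$
Thus the equations of $Z$ in $A_{\leq k}$ form the orthogonal complement of the vectors $\rho_q$, for $q\in Q$.

Let $E_a\subset E$ be the set of edges that do not contain $a$. Let $\cv_a\subseteq\kk^{E_a}$ be the span of the restrictions $\rho_p|_{E_a}$, for $p\in Q\setminus Q_a$. We need two general position statements.

\begin{lemma}\label{lem:normal}
For every $a$, the following hold.
\begin{enumerate}
\item The vectors $\rho_p|_{E_a}$, for $p\in Q\setminus Q_a$, are linearly independent.
\item Let $(s_{cd})\in\kk^{E_a}$ and $(\sigma_q)\in\kk^{Q_a}$. Suppose that
$$\big((s_{cd}-\sigma_q)\,y_c(q)\,y_d(q)\big)_{cd\in E_a}\;\in\;\cv_a\qquad\text{for all }q\in Q_a .$$
Then all the numbers $s_{cd}$ and $\sigma_q$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Together, the two statements are an open condition, so one example suffices. Fix the planes and $Q_a$. The functions $1/\ell_d$ on $H_a$, for $d\neq a$, have their poles along distinct lines, so they are linearly independent. Since $Q_a$ is general and $t_a\geq t$, any $t$ of them remain independent on $Q_a$. We will degenerate the remaining points of $Q$.

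For $c\neq a$, split $Q_c$ into at most three nonempty blocks of size at most $t-1$. This is possible because $t+1\leq3(t-1)$. If $M=11$, use two blocks of size one. In all cases, the admissibility of $n$ shows that $t_c$ plus the number of blocks is at most
$$u=\lfloor (M-3)/2\rfloor .$$
Identify the vertices other than $a$ with $\zz/(M-1)$, and allot to $c$ the edges $\{c,c+i\}$ with $1\leq i\leq u$. Because $2u<M-2$, no edge is allotted twice, and some edge of $E_a$ is not allotted at all. From the edges allotted to $c$, give a different one to each point of $Q_c$ and to each block of $Q_c$. A block and its points then receive a star with center $c$ and at most $t$ edges. These stars are edge-disjoint, and they do not cover $E_a$.

Suppose that $p\in Q_c$ has received the edge $cd$ and that its block has received $cd'$. Move $p$ to the point $p(\epsilon)$ defined by
$$\ell_c=0,\qquad\ell_d=\epsilon,\qquad\ell_{d'}=-\epsilon .$$
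No other $\ell_j$ vanishes at $p(0)$. Therefore, as $\epsilon\to0$, the vector $\epsilon\rho_{p(\epsilon)}|_{E_a}$ tends to the difference of the unit vectors of $cd$ and $cd'$. These limits are linearly independent, which proves (1). It also follows that $\cv_a$ tends to the space $\cv^0$ of vectors that vanish outside the stars and have sum zero on each star.

Statement (2) says that a certain linear map
$$\kk^{E_a}\oplus\kk^{Q_a}\longrightarrow(\kk^{E_a}/\cv_a)^{Q_a}$$
has only the constant vectors in its kernel. This is an open condition on the point $\cv_a$ of the Grassmannian, so we may check it for $\cv^0$. An edge $cd$ outside the stars gives $s_{cd}=\sigma_q$ for every $q\in Q_a$. Hence the $\sigma_q$ have a common value $\sigma$, and $s_{cd}=\sigma$ outside the stars. A star with center $c$ and set of leaves $D$ gives
$$\sum_{d\in D}(s_{cd}-\sigma)\,y_d(q)=0\qquad\text{for all }q\in Q_a .$$
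As $|D|\leq t$, we conclude that $s_{cd}=\sigma$ for all $d\in D$.
\end{proof}

\begin{lemma}\label{lem:tangential}
Let $q,q'\in Q_a$ be distinct, and let $\phi$ be a linear functional on $A_{\leq1}$. Suppose that
$$\phi(\ell_b)+\sum_{p\in Q_a\setminus\{q\}}\mu_p\,\frac{\ell_b(q)^2}{\ell_b(p)}+\sum_{p\in Q_a\setminus\{q'\}}\mu'_p\,\frac{\ell_b(q')^2}{\ell_b(p)}\;=\;0\qquad\text{for all }b\neq a .$$
Then $\phi=0$, and all $\mu_p$ and $\mu'_p$ are zero.
\end{lemma}

\begin{proof}
We may choose $H_a$ and $Q_a$ first, and the other planes afterwards. Regard the left side as a rational function of $\ell=\ell_b\in A_{\leq1}$, and suppose first that it is identically zero. Put $\mu_q=\mu'_{q'}=0$. Since the function has no pole along $\ell(p)=0$, the form $\mu_p\ell(q)^2+\mu'_p\ell(q')^2$ vanishes on that hyperplane. The points of $Q_a$ are distinct and no three are collinear, so $\mu_p=\mu'_p=0$. Then $\phi=0$.

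Thus the hypothesis concerns a combination of $4+2(t_a-1)$ linearly independent rational functions. Admissibility gives $2t_a+2\leq M-1$, so these functions remain independent on the $M-1$ general points $\ell_b$ of $A_{\leq1}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:rigid}.}
Consider a linear relation among the $\rho_q$. Restricting it to $E_a$ and applying Lemma \ref{lem:normal}(1) shows that the coefficients outside $Q_a$ vanish. This holds for every $a$, so the $\rho_q$ are independent. Hence $Z$ is poised, and $U_Z$ is their orthogonal complement.

Let $v$ be in the kernel of $d\gamma$ at $Z$. Write $s_j(cd)=\lambda_j(v_{p_{cdj}})$. The derivative of $L_{cd}$ in a direction $w$ is $\sum_{j\neq c,d}\lambda_j(w)L_{cdj}$. So the unique polynomial of degree at most $k-1$ that agrees with $\partial_vL_{cd}$ on $Z_0$ is $\sum_{j\neq c,d}s_j(cd)L_{cdj}$. By Lemma \ref{lem:tangent},
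\begin{equation}\label{eq:kernel}
\sum_{cd\in E}f_{cd}\sum_{j\neq c,d}\big(\lambda_j(v_q)-s_j(cd)\big)L_{cdj}(q)\;=\;0\qquad\text{for all }f\in U_Z,\ q\in Q .
\end{equation}
For $q\in Q_a$, only the triples that contain $a$ contribute to this sum, and $L_{acd}(q)=L_a(q)y_c(q)y_d(q)$.

We show first that each plane moves parallel to itself. Fix $a$. A vector $f$ supported on $E_a$ belongs to $U_Z$ exactly when it is orthogonal to $\cv_a$. For such an $f$ and for $q\in Q_a$, equation (\ref{eq:kernel}) reads
$$\sum_{cd\in E_a}f_{cd}\big(\lambda_a(v_q)-s_a(cd)\big)y_c(q)y_d(q)\;=\;0 .$$
So Lemma \ref{lem:normal}(2) applies, with $s_{cd}=s_a(cd)$ and $\sigma_q=\lambda_a(v_q)$. It gives a number $s_a$ such that
\begin{equation}\label{eq:parallel}
\lambda_a(v_p)=s_a\qquad\text{for all }p\in Z\cap H_a .
\end{equation}

Now let $f\in U_Z$ be arbitrary, and let $q\in Q_a$. By (\ref{eq:parallel}), the edges in $E_a$ no longer contribute to (\ref{eq:kernel}). Putting $\theta_j=(\lambda_j(v_q)-s_j)y_j(q)$ for $j\neq a$, we are left with
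$$\sum_{b\neq a}f_{ab}\,y_b(q)\sum_{j\neq a,b}\theta_j\;=\;0 .$$
Since $\sum_bf_{ab}y_b(q)=0$, this is equivalent to $\sum_bf_{ab}y_b(q)\theta_b=0$. Thus the vector with entries $y_b(q)\theta_b$ on the edges $ab$, and zero on $E_a$, is a linear combination of the $\rho_p$. By Lemma \ref{lem:normal}(1), only the points $p\in Q_a$ occur in this combination. Multiplying its $ab$ entry by $\ell_b(q)^2$, we obtain numbers $\mu_{qp}$ with
\begin{equation}\label{eq:mu}
\lambda_b(v_q)-s_b\;=\;\sum_{p\in Q_a}\mu_{qp}\,\frac{\ell_b(q)^2}{\ell_b(p)}\qquad\text{for all }b\neq a .
\end{equation}

Subtract the equations (\ref{eq:mu}) for two distinct points $q,q'\in Q_a$. This eliminates $s_b$. The terms $\lambda_b(v_q-v_{q'})$, $\mu_{qq}\ell_b(q)$ and $\mu_{q'q'}\ell_b(q')$ are linear in $\ell_b$. Lemma \ref{lem:tangential} therefore shows that $\mu_{qp}=0$ for $p\neq q$, and that
$$\lambda(v_q-v_{q'})\;=\;\mu_{qq}\,\ell(q)-\mu_{q'q'}\,\ell(q')$$
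for every $\ell\in A_{\leq1}$ with linear part $\lambda$. Taking $\ell=1$ shows that the $\mu_{qq}$, for $q\in Q_a$, have a common value $\mu$. It then follows that $v_q-v_{q'}=\mu(q-q')$. Hence the vector field
$$\xi_a(p)=v_q+\mu(p-q)$$
does not depend on the choice of $q\in Q_a$, and it agrees with $v$ on $Q_a$.

For $p\in H_b$ we have $\lambda_b(\xi_a(p))=\lambda_b(v_q)-\mu\ell_b(q)$. This equals $s_b$, by (\ref{eq:mu}) if $b\neq a$ and by (\ref{eq:parallel}) if $b=a$. Each point of $Z_0$ lies on three planes with independent linear parts, so $\xi_a$ agrees with $v$ on $Z_0$. A field $w+\mu p$ is determined by its values at two points. Therefore all the $\xi_a$ coincide, and $v$ is trivial.

We have shown that $d\gamma$ has rank $3n-4$ at $Z$, and hence at a general point. So the image of $\gamma$ has dimension at least $3n-4$. It cannot be larger, because $\gamma$ is constant on four-dimensional orbits. \qed

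\begin{rmk}
The range of $e$ in Theorem \ref{thm:rigid} is best possible up to the constants. The Grassmannian has dimension $e(h-e)$, and $3n-4=h(M-2)+3e-4$. So the conclusion requires both $e$ and $h-e$ to exceed $M-2$. For large $M$, the theorem applies as soon as $e\geq2M$ and $h-e\geq 9M/2$. In the plane, the corresponding Grassmannian has dimension at most $(k+1)^2/4$, while the points have about $k^2$ moduli. This is why the argument begins in dimension three.
\end{rmk}

\section{Symbolic Powers of the Big Diagonal}\label{sec:symbolic}

We now turn the rigidity theorem into a statement about initial degrees. Comparing initial degrees is a standard way to separate symbolic from ordinary powers; see \cite{Bocci2010}. Recall that the \emph{Waldschmidt constant} of $J_n$ is $\widehat\alpha(J_n)=\inf_m\alpha(J_n^{(m)})/m$.

\begin{thm}\label{thm:drop}
Let $n$ be admissible, and put $N=3n-3$. For every $m\geq(N-1)\alpha_n^{N-2}$, the ideal $J_n^{(m)}$ contains a nonzero form of degree $m\alpha_n-1$. In particular,
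$$\widehat\alpha(J_n)\;<\;\alpha(J_n)$$
for a set of integers $n$ of density one.
\end{thm}

\begin{proof}
Let $T$ be the polynomial ring in the $N$ coordinates of the differences $p_i-p_n$. By Lemma \ref{lem:plucker}, the determinants $\Delta_B$ with $B$ minimal are forms of degree $\alpha_n$ in $T\cap J_n$. By Theorem \ref{thm:rigid}, their ratios generate a field of transcendence degree $N-1$. The ratios are invariant under dilation, so a form of positive degree is transcendental over this field. Hence some $N$ of the determinants are algebraically independent. The monomials of degree $m$ in these $N$ determinants span a space
$$W\subseteq J_n^m\cap T_{m\alpha_n},\qquad\dim W=\binom{m+N-1}{N-1}.$$

Write $p_i=(x_i,y_i,z_i)$, and let $\ell=x_1-x_2+y_1-y_3\in T$. This linear form lies in none of the primes $\pf_{ij}$. The part of $T/(\ell)$ of degree $m\alpha_n$ has dimension
$$\binom{m\alpha_n+N-2}{N-2}\;\leq\;\alpha_n^{N-2}\binom{m+N-2}{N-2}\;<\;\frac{m+N-1}{N-1}\binom{m+N-2}{N-2}\;=\;\dim W .$$
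So $W$ contains a nonzero multiple $\ell G$ of $\ell$. Each ideal $\pf_{ij}^m$ is $\pf_{ij}$-primary and contains $\ell G$, so it contains $G$. Thus $G\in J_n^{(m)}$, and $\deg G=m\alpha_n-1$. The last statement follows from Lemma \ref{lem:indeg}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
We have $\alpha_{187}=3\binom{11}4+22\cdot9=1188$. Take $m_0=557\cdot1188^{556}$, and let $m\geq m_0$. By Theorem \ref{thm:drop}, there is a nonzero form $G\in J_{187}^{(m)}$ of degree $1188m-1$. Regard $G$ as a function on $(\kk^d)^n$ that depends only on the first three coordinates of the first $187$ points. Let $x_i$ be the first coordinate of $p_i$. Then
$$F\;=\;G\prod_{i<j,\ j>187}(x_i-x_j)^m\;\in\;J_{d,n}^{(m)} .$$

View $\kk^3$ as a coordinate subspace of $\kk^d$. Choose $(w_1,\ldots,w_{187})\in(\kk^3)^{187}$ at which $G$ does not vanish. Choose $w_{188},\ldots,w_n\in\kk^3$ with distinct nonzero first coordinates. For a polynomial $f$ on $(\kk^d)^n$, let $\nu(f)$ be the order of vanishing at $\tau=0$ of
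$$f(\tau w_1,\ldots,\tau w_{187},w_{188},\ldots,w_n).$$
Then $\nu(F)=1188m-1$.

If $f\in J_{d,n}$, then restricting the first $187$ points to $\kk^3$ and fixing the others gives an element of $J_{187}$. So $\nu(f)\geq1188$ by Lemma \ref{lem:indeg}. Therefore $\nu\geq1188m$ on $J_{d,n}^m$. The same bound holds on the integral closure, because the ideal $(\tau^{1188m})$ of $\kk[\tau]$ is integrally closed. Hence $F\notin\overline{J_{d,n}^{\,m}}$. \qed

\smallskip

The value of $m_0$ comes from a crude count, and we do not claim that either it or the bound $187$ is optimal.

\begin{ques}
\begin{enumerate}
\item What is the least $n$ such that $J_{3,n}^{(m)}\neq J_{3,n}^m$ for some $m$?
\item Is there an $n$ with $J_{3,n}^{(2)}\neq J_{3,n}^2$?
\end{enumerate}
\end{ques}

\section{Divisors on the Hilbert Scheme}\label{sec:hilb}

The rigidity theorem also has a consequence for the \emph{principal component} $\ch_{d,n}$, the closure of the locus of reduced schemes in the Hilbert scheme of $n$ points in $\kk^d$. It has dimension $dn$, and it is a blowup of the symmetric product \cite{Ekedahl2014}. In the complex plane, the schemes of length $s$ supported at a given point form a family of dimension $s-1$ \cite{Briancon1977}. As a result, the Hilbert--Chow morphism of $\ch_{2,n}$ contracts a single divisor, the one on which two points collide. In higher dimensions, collisions of almost every size give divisors.

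\begin{cor}
Let $d\geq3$, and let $s\leq n$ be admissible. Then $\ch_{d,n}$ contains an irreducible divisor whose general member consists of one point of length $s$ and $n-s$ reduced points. In particular, the Hilbert--Chow morphism contracts at least $n-O(n^{2/3})$ divisors of $\ch_{d,n}$.
\end{cor}

\begin{proof}
Let $Z$ be a poised tuple of $s$ points in $\kk^3$, with $k$ defined from $s$ as in (\ref{eq:n}). The ideal of leading forms of $Z$ is
$$\big(\gamma(Z)\big)+(x,y,z)^{k+1}.$$
It defines the flat limit of the dilates of $Z$ as they shrink to the origin, so it gives a point of $\ch_{3,s}$. This ideal determines $\gamma(Z)$. By Theorem \ref{thm:rigid}, these schemes and their translates form an irreducible family of dimension $3s-1$.

For a scheme $Y$ in this family, the graph of any $d-3$ regular functions on $Y$ is a subscheme of $\kk^d$ supported at one point. It lies in $\ch_{d,s}$, because we can lift the functions to polynomials and take their graphs over a smoothing of $Y$. The graph determines $Y$ and the functions. So the graphs form an irreducible family of dimension $3s-1+(d-3)s=ds-1$. Adding $n-s$ general points gives an irreducible family of dimension $dn-1$ in $\ch_{d,n}$.

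Its image in the symmetric product has dimension $d(n-s+1)<dn-1$, so its closure is a contracted divisor. Different values of $s$ give different divisors, and all but $O(n^{2/3})$ of the integers $s\leq n$ are admissible.
\end{proof}

\end{document}
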